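# Maximum Schmidt number in Grover's search algorithm: invariance and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the separable degree and the maximum Schmidt number $\chi$ along Grover's search algorithm on $n$ qubits with $M<2^{n-1}$ marked items. For every instance, $\chi$ is the same for all iteration and Oracle states with at most one exception, and there is no exception if $M<2^{\lceil n/2\rceil}$. For every $M$ and almost every instance, these states are fully entangled and have one common value of $\chi$. With $D=2^{\lfloor n/2\rfloor}$, this value (i) equals $M+1$ up to a sharp threshold of order $\sqrt{nD}$; (ii) obeys an explicit asymptotic formula whenever $M\to\infty$; (iii) equals the largest possible value $D$ above a second sharp threshold, which is $D\ln(D/\ln D)$ for even $n$.

## I. Introduction

Grover's algorithm [1] finds one of $M$ marked items among $N=2^n$ with $O(\sqrt{N/M})$ Oracle calls, and it is a standard test case for the role of entanglement in quantum computation. Bruß and Macchiavello [2] and Qu and Bao [3] studied the state produced by the first call. Qu et al. [4] followed the whole run, using the separable degree and Vidal's maximum Schmidt number $\chi$ [5]. For $M<2^{n/2}$ and most instances, they found that the states are fully entangled and that $\chi$ stays in the range $2\le\chi\le\min(M+1,2^{\lfloor n/2\rfloor})$. Apart from special cases, this does not decide whether $\chi$ is constant, or where in the range it lies. Later work treated the geometric measure [6,7], the tensor rank, which is at most $M+1$ [8,9], and the entropy of random subset states across a fixed bipartition [10]. In this paper we answer both questions for all $M<N/2$.

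Let $f$ be the search function, $S=f^{-1}(1)$, $1\le M=|S|<N/2$ and $\sin^2(\theta/2)=M/N$. As in [4], the algorithm performs $R=\lceil\pi/(2\theta)\rceil-1$ iterations. For an integer $j$, put

$$|\psi_j\rangle=\frac{a_j}{\sqrt N}\sum_{x\notin S}|x\rangle+\frac{b_j}{\sqrt N}\sum_{x\in S}|x\rangle,\qquad a_j=\frac{\cos[(2j+1)\theta/2]}{\cos(\theta/2)},\quad b_j=\frac{\sin[(2j+1)\theta/2]}{\sin(\theta/2)}.\tag{1}$$

For $1\le k\le R$, the $k$-th iteration state is $|\psi_k\rangle$. The $k$-th Oracle state is $|\psi_{-k}\rangle$, because $a_{-k}=a_{k-1}$ and $b_{-k}=-b_{k-1}$. We call these $2R$ states the *Grover states*, with one exclusion. If $M=N/4$, the search is exact [11], and we omit the final state $|\psi_1\rangle$. Every Grover state is then one of the real 2-value states

$$|\phi_s\rangle\propto\sum_x\big(1-sf(x)\big)|x\rangle,\qquad s\ne0.\tag{2}$$

Schmidt ranks of these states are ranks of shifted 0/1 matrices. For a single sparse random matrix the asymptotic rank is known [12], and we use that formula. A square one of size $D$ becomes invertible at about $D\ln D$ nonzero entries [13]. Our problem differs in two ways. First, $\chi$ is a maximum over exponentially many bipartitions, so its thresholds are set by rare ones. This requires invertibility conditioned on events of probability about $D^{-2}$, whereas [13] allows probability $D^{-c}$ for an unspecified constant $c>0$. Second, all $2R$ values of $s$ must be handled together. We do this by showing that they occupy few residue classes modulo powers of 2, and then counting kernel vectors. That counting follows the moment method of Wood [14] and Huang [15]; see [16] for sparse matrices above the threshold of [13].

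Sec. II studies the states (2). Sec. III applies the results to the algorithm and proves the main result, Theorem 12. Sec. IV collects the conclusions.

## II. Multipartite entanglement and real 2-value states

### A. Separable degree and maximum Schmidt number

The *separable degree* $\delta$ of a pure state is the largest number of tensor factors into which it splits. The state is *fully entangled* if $\delta=1$. Its *maximum Schmidt number* $\chi$ is its largest Schmidt rank over all cuts $A:B$ of the qubits. We take $|A|\le|B|$.

For a given cut, let $F$ be the $2^{|A|}\times2^{|B|}$ matrix of values of $f$, and let $J$ be the all-ones matrix. The Schmidt rank of $|\phi_s\rangle$ is $\operatorname{rank}(J-sF)$, which differs from $\operatorname{rank}F$ by at most 1. A *line* is a row or a column, viewed as a subcube of $\{0,1\}^n$. It is *empty* if it misses $S$. We write

$$D=2^{\lfloor n/2\rfloor},\quad D'=2^{\lceil n/2\rceil},\quad \omega=D'/D,\quad p=M/N,\quad d=M/D,\quad\lambda=De^{-d}.$$

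A cut is *balanced* if $F$ is $D\times D'$. The number of balanced cuts is $L=\Theta(D^2/\sqrt n)$.

Let $\mathbb P_M$ be the uniform law on marked sets of size $M$. "With high probability" (whp) means with $\mathbb P_M$-probability tending to 1 as $n\to\infty$, for an arbitrary sequence $M=M(n)$. We may therefore pass freely to subsequences. Let $\mathbb P_p$ mark each item independently with probability $p$. Then

$$\mathbb P_M=\mathbb P_p(\,\cdot\mid |S|=M),\qquad \mathbb P_p(|S|=M)\ge c/\sqrt M.\tag{3}$$

Here and below $c$ and $C$ are positive absolute constants. A quantity is *negligible* if it is $O(\exp(-D^{c}))$. Put $p_\pm=p(1\pm D^{-1/3})$. For $M\ge D$, Chernoff's bound lets us couple sets with laws $\mathbb P_{p_-},\mathbb P_M,\mathbb P_{p_+}$ so that they are nested except with negligible probability. The inequalities of Harris, Janson and Azuma used below can be found in [17].

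### B. Qualitative analysis

The first lemma is essentially Lemma 2 of [4]. Let $\nu$ be the number of variables on which $f$ does not depend.

*Lemma 1.* If $s\notin\{0,1,2\}$, then $\delta(|\phi_s\rangle)=\nu+1$. If $s\notin\{0,1\}$ and $|\phi_s\rangle$ is a product across $A:B$, then $f=f_1(x_A)\oplus f_2(x_B)$.

Proof: Suppose $J-sF$ has rank 1. If all rows are constant, $f$ depends only on $x_A$. Otherwise every row is a multiple $t$ of a nonconstant row, with $\{t,t(1-s)\}=\{1,1-s\}$. Hence $t=1$, or else $s=2$ and $t=-1$. This proves the second claim. It also shows that, for $s\ne2$, the state is a product only if $f$ depends on one side of the cut alone. So the state left after splitting off $\nu$ factors $|+\rangle$ is fully entangled. □

*Lemma 2.* Whp $|\phi_s\rangle$ is fully entangled for all $s\notin\{0,1\}$.

Proof: Let $n\ge6$ and $Q=\binom NM$. We count the functions $f_1\oplus f_2$ for a cut with $|A|=a$ and $|B|=b$. Since $M<N/2$, we may complement both functions if necessary so that their numbers of ones satisfy $i<2^{a-1}$ and $l<2^{b-1}$. Then $M=i2^b+l2^a-2il$. So $i$ determines $l$, and $M\ge\max(i2^b,l2^a)$. It follows that $\binom{2^a}{i}^{2^b}\le\binom N{i2^b}\le Q$, and likewise $\binom{2^b}{l}^{2^a}\le Q$.

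For $a=1$ we have $i=0$, so these cuts give at most $nQ^{1/2}$ functions. For $a\ge2$ we need $M\ge4$, and these cuts give at most $N^{3/2}Q^{1/3}$ functions, with $Q\ge\binom N4$. The total fraction is $O(nN^{-1/2})$, and Lemma 1 applies. □

### C. Quantitative analysis

*Lemma 3.* Fix $S$ and a cut. Then $\operatorname{rank}(J-sF)$ is the same for all $s\ne0$, except for at most one $s$ at which it is smaller by 1. There is no exception if $F$ has an empty line.

Proof: Taking a Schur complement gives

$$\operatorname{rank}\begin{pmatrix}F&\mathbf 1\\ \mathbf 1^T&s\end{pmatrix}=1+\operatorname{rank}(J-sF).$$

Every minor on the left is affine in $s$. So a largest minor that is not identically zero vanishes for at most one $s$. Changing the single entry $s$ changes the rank by at most 1. If $F$ has an empty line, a row or column operation with that line removes $s$. □

The first threshold is

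$$M_1=\sqrt{\frac{2nN\ln2}{D+D'}}.\tag{4}$$

*Theorem 4.* Fix $0<\varepsilon<1$. If $M\le(1-\varepsilon)M_1$, then whp $\chi(|\phi_s\rangle)=M+1$ for all $s\neq0$. If $M\ge(1+\varepsilon)M_1$, then whp $\chi(|\phi_s\rangle)\le M$ for all $s\ne0$.

Proof: Call a cut *free* if no two marked items share a line. Schmidt rank $M+1$ requires $\operatorname{rank}F=M$, and hence a free cut. Conversely, a free balanced cut with $M<D$ has an empty row and an empty column. Subtracting the corresponding all-ones row of $J-sF$ from the other rows shows that the rank is $M+1$. A free cut stays free when marked items are deleted.

For the second claim we may thus take $M=\lceil(1+\varepsilon)M_1\rceil$. A cut with $|A|=a$, $|B|=b$ and $2^a\ge M$ is free with probability

$$\prod_{i<M}\frac{(2^a-i)(2^b-i)}{N-i}\le\exp\Big[-\binom M2\Big(\frac1D+\frac1{D'}\Big)+o(1)\Big]=2^{-(1+\varepsilon)^2n+o(n)}.$$

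A union bound over the cuts proves the claim.

For the first claim, mark items independently with probability $p'=(1-\varepsilon/2)M_1/N$. This gives more than $M$ items whp, so it suffices to find a free balanced cut for this set. The expected number of marked pairs sharing a line of a balanced cut is

$$\mu=p'^2N(D+D'-2)/2=\big((1-\varepsilon/2)^2+o(1)\big)n\ln2.$$

By Harris's inequality, the cut is free with probability at least $e^{-\mu-o(1)}$. The number $X$ of free balanced cuts therefore has exponentially large mean.

Call two balanced cuts *far* if each of the four intersections of their sides has at most $\lfloor n/2\rfloor-2\log_2n$ elements. Then at most $2ND/n^2$ pairs of strings share a line in both cuts, and these pairs contribute $O(1/n)$ to $\mu$. The expected number of overlapping marked pairs, which is the correction term in Janson's inequality, is $O(ND'^2p'^3)=o(1)$. So two far cuts are both free with probability at most $e^{-2\mu+o(1)}$.

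Each cut is far from all but $n^{O(\log n)}$ others. Hence $\mathbb EX^2\le(1+o(1))(\mathbb EX)^2$, and $X>0$ whp. □

Put $H(u)=1-u+u\ln u$ and

$$\varrho(d)=\min_{u,v\in[0,1]}\big[H(u)+\omega H(v)+duv\big].\tag{5}$$

*Theorem 5.* If $M\to\infty$, then whp $\chi(|\phi_s\rangle)=(1+o(1))\varrho(M/D)D$, uniformly in $s\ne0$.

Proof: We may assume that $\omega$ is fixed and that $d$ has a limit in $[0,\infty]$.

Suppose $d\to0$. Since $H(u)\ge(1-u)^2/2$ and $uv\ge u+v-1$, we have $d-d^2\le\varrho(d)\le d$. In a fixed balanced cut, the expected number of marked items that share a line with another is $O(M^2/D)=o(M)$. So $\operatorname{rank}F=(1-o(1))M$ whp, while always $\chi\le M+1$.

Suppose $d\to\infty$. Then $\varrho(d)\to1$, because $\varrho\le1$ and a minimizer has $uv\le1/d$. For a balanced cut and $z\in\mathbb Z_2^D$ of weight $k$,

$$\mathbb P_p\big(z^TF\equiv y\mathbf 1^T\ (\mathrm{mod}\ 2)\big)=\Big(\frac{1+(-1)^y(1-2p)^k}{2}\Big)^{D'}.\tag{6}$$

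There are $2^{o(D)}$ vectors with $k\le D/\sqrt d$. For the others, (6) is at most $(1/2+o(1))^D$. By (3), the left kernel of $F$ modulo 2 has expected size $2^{o(D)}$. Hence $\operatorname{rank}F=(1-o(1))D$ whp.

Now let the limit be a number $d\in(0,\infty)$, and consider a cut of shape $\alpha D\times\beta D$ with $\alpha,\beta$ fixed. We use Theorem 1.1 of [12]. It concerns a uniformly random 0/1 matrix with a Poisson number of rows and with i.i.d. column sums and i.i.d. row sums, conditioned to have equal totals. Suppose these sums have finite third moments and generating functions $P$ and $K$, respectively. Then the rank divided by the number of columns tends in probability to $1-\max_{[0,1]}\Phi$, where

$$\Phi(t)=P\Big(1-\frac{K'(t)}{K'(1)}\Big)-\frac{P'(1)}{K'(1)}\big(1-K(t)-(1-t)K'(t)\big).$$

Take Poisson sums with means $d/\beta$ and $d/\alpha$. Given the numbers of rows and of ones, the uniform matrix has bounded density with respect to this model. Indeed, it arises from independent uniform positions by conditioning them to be distinct, which has probability bounded below. The numbers of rows and of ones differ from ours by $o(D)$ in probability, and this changes the rank by $o(D)$. So the theorem applies to $F$.

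With $u=K(t)$ we get $\beta(1-\Phi)=\alpha H(u)+\beta(1-e^{-du/\beta})$. This expression decreases for $u\le K(0)$, and its second term equals $\min_v[\beta H(v)+duv]$. Therefore

$$\frac{\operatorname{rank}F}{D}\to r(\alpha,\beta)=\min_{u,v\in[0,1]}\big[\alpha H(u)+\beta H(v)+duv\big].$$

Exchanging one marked item changes the rank by at most 2. By Azuma's inequality, a deviation of $D^{2/3}$ from the mean has negligible probability. The limit thus holds for all cuts of this shape simultaneously. Only boundedly many shapes have more than $\varrho(d)D$ rows. It remains to show that the balanced shape is best.

Let $\alpha<\beta$. A minimizer $(u,v)$ is interior, since $H'(0)=-\infty$ and $H'(1)=0$. It has $u\le v$, since otherwise exchanging $u$ and $v$ lowers the value. Stationarity gives $\alpha u\ln(1/u)=duv=\beta v\ln(1/v)$. For $u=e^{-t}$, the ratio $H(u)/(u\ln(1/u))=(e^t-1-t)/t$ increases with $t$. Hence $\alpha H(u)\ge\beta H(v)$.

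So the upper right derivative of the continuous function $t\mapsto r(e^{-t},\omega e^t)$ is nonpositive for $t>0$. Its maximum over $t\ge0$ is $r(1,\omega)=\varrho(d)$. □

The next three lemmas prepare the second threshold. In all three we assume

$$\lambda\le6\ln D,\tag{7}$$

so that $d\ge0.99\ln D$ for large $n$. For a balanced cut, let $\mathcal E$ be the event that no row is empty and, if $n$ is even, that no column is empty. It involves $hD$ lines, where $h=2/\omega$.

*Lemma 6.* Let $\mathcal C$ be a family of distinct subcubes of size $D'$, with each string in at most four of them. Under each of $\mathbb P_M$ and $\mathbb P_{p_\pm}$, the probability that $S$ meets every member is $(1+o(1))\exp(-|\mathcal C|e^{-d})$, uniformly in $\mathcal C$. In particular, $\mathbb P_M(\mathcal E)=(1+o(1))e^{-h\lambda}\ge D^{-13}$.

Proof: We have $|\mathcal C|\le4D$. If $d>20\ln D$, both sides tend to 1. Otherwise, by the coupling, it suffices to treat $p'=p_\pm$. A member is empty with probability $w=(1-p')^{D'}$, and $|\mathcal C|w=|\mathcal C|e^{-d}+o(1)$. Harris's inequality gives the lower bound $(1-w)^{|\mathcal C|}$.

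For the upper bound we adapt the conditioning argument of [18]. Let $G$ be the event that $S$ meets $C_1,\dots,C_{i-1}$. Then

$$\mathbb P(S\cap C_i=\emptyset\mid G)=w(1-\eta),$$

where $\eta$ is the probability, given $G$, that $S\setminus C_i$ misses some $C_j$ with $j<i$.

That event requires a marked $x\in C_i\cap C_j$ with $C_j\setminus C_i$ empty. There are at most $3D'$ choices of $(j,x)$, and $|C_j\setminus C_i|\ge D'/2$. Let $G_x$ be $G$ with the members containing $x$ left out. By Harris's inequality, each choice occurs together with $G_x$ with probability at most $p'\sqrt w\,\mathbb P(G_x)$. The same inequality gives $\mathbb P(G)\ge(1-w)^4\mathbb P(G_x)$.

Thus $\eta=O(de^{-d/2})$ and $|\mathcal C|w\eta=o(1)$. Multiplying the conditional probabilities proves the upper bound. □

By (3) and Lemma 6, an event that is negligible under $\mathbb P_p$ is also negligible under $\mathbb P_M(\cdot\mid\mathcal E)$. For $d\le20\ln D$, this applies to the event that some line has more than $\sqrt D$ marked items.

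*Lemma 7.* Fix a balanced cut and condition on $\mathcal E$. Whp no nonzero $z\in\mathbb Z_2^D$ of weight at most $D/20$ satisfies $z^TF\equiv y\mathbf 1^T\pmod 2$ for some $y$. For odd $n$ this holds without the restriction on the weight.

Proof: Let $k$ be the weight of $z$. If $y=1$ or $pk>1/4$, then (6) is at most $2^{-0.31D'}$. There are at most $2^{0.29D}$ vectors with $k\le D/20$, so these cases are negligible. For odd $n$ and $k>D/20$, (6) is at most $(1/2+o(1))^{2D}$, so this case is negligible too.

Now let $y=0$ and $pk\le1/4$. Then (6) is at most $(e^{-pk}\cosh pk)^{D'}\le e^{-7dk/8}$. The vectors of weight $k$ therefore contribute at most $(eDe^{-7d/8}/k)^k$. For $k>D^{1/5}$ this is at most $e^{-k}$, and the sum is negligible. If $d>20\ln D$, it is at most $D^{-16k}$ for every $k$, which suffices by (3).

There remains $d\le20\ln D$ with $k\le D^{1/5}$. Let $I$ be the support of $z$, and let $Z$ be a possible value of the submatrix $F_I$ formed by these rows. It has even column sums and $\ell\ge k$ ones, and we may assume $\ell\le k\sqrt D\le D^{0.7}$. By (3),

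$$\mathbb P_M(F_I=Z)=\mathbb P_p(F_I=Z)\,\frac{\mathbb P(\mathrm{Bin}(N-kD',p)=M-\ell)}{\mathbb P(\mathrm{Bin}(N,p)=M)}\le C\,\mathbb P_p(F_I=Z).$$

Given $F_I=Z$, the other marked items can be coupled to lie in a set with law $\mathbb P_{p_+}$, except with negligible probability. For $\mathcal E$ to hold, they must meet all but at most $2D^{0.7}$ of its lines. Lemma 6 gives $\mathbb P_M(\mathcal E\mid F_I=Z)\le(1+o(1))\mathbb P_M(\mathcal E)$.

Finally, with $u=D^{1/4}$, the condition $\ell\ge k$ gives

$$\sum_Z\mathbb P_p(F_I=Z)\le u^{-k}(1-p)^{kD'}\cosh\Big(\frac{ukp}{1-p}\Big)^{D'}\le2\Big(\frac{e^{-d}}u\Big)^k.$$

Summing over $I$, the conditional probability is $O\big(\sum_{k\ge1}(\lambda/u)^k\big)=o(1)$. □

Congruences modulo a power of 2 make sense for rationals with odd denominator, and we use them in this way.

*Lemma 8.* Fix a balanced cut and condition on $\mathcal E$.

(i) For odd $n$, whp $J-sF$ has rank $D$ for all rational $s\ne0$.

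(ii) For even $n$, fix a power of two $q\ge2$ and $\sigma\in\mathbb Z_q$. The probability that $J-sF$ is singular for some nonzero rational $s\equiv\sigma\pmod q$ is at most $C/q+o(1)$. The constant $C$ does not depend on $q$.

Proof: If the rank is less than $D$, there is a left kernel vector $z$ with coprime integer entries. Then $z^TF=y\mathbf 1^T$ and $z\cdot\mathbf 1=sy$ for an integer $y$. Lemma 7 now gives (i).

In (ii), Lemma 7 lets us assume that $z$ has more than $D/20$ odd entries. Its odd multiples give $q/2$ distinct solutions of

$$z^TF\equiv y\mathbf 1^T,\qquad z\cdot\mathbf 1\equiv\sigma y\pmod q,\tag{8}$$

all with that many odd entries. We show that, outside a negligible event, the conditional expected number of such solutions is at most $C$. Markov's inequality then proves (ii).

Put $\zeta=e^{2\pi i/q}$ and $\gamma(z)=\max_{0<j<q}\big|D^{-1}\sum_l\zeta^{jz_l}\big|$. By Hoeffding's inequality, the fraction of $z\in\mathbb Z_q^D$ with $\gamma(z)>t$ is at most $4qe^{-Dt^2/4}$. For a column $X$ under $\mathbb P_p$ and real $\tau$,

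$$\big|\mathbb E\,e^{i\tau|X|}\zeta^{jz\cdot X}\big|\le\exp\Big[-\frac d2\Big(1-\operatorname{Re}\frac{e^{i\tau}}D\sum_l\zeta^{jz_l}\Big)\Big],\tag{9}$$

because $|1-p+p\xi|^2=1-2p(1-p)(1-\operatorname{Re}\xi)$ for $|\xi|=1$. We split the vectors $z$ into three classes.

*The class $\gamma(z)>1/4$.* The odd entries make (9) tend to 0 for $\tau=0$ and $j\ne0$. By Fourier inversion, the first congruence in (8) has $\mathbb P_p$-probability at most $q^{-D}e^{o(D)}$. The class has relative size at most $4qe^{-D/64}$, so its contribution is negligible.

*The class $D^{-1/8}<\gamma(z)\le1/4$.* Here (9) is at most $D^{-0.37}$ for $j\neq0$, so the probability is at most $q^{-D}\exp(qD^{0.63})$. The relative size is at most $4q\exp(-D^{3/4}/4)$. This contribution is also negligible.

*The class $\gamma(z)\le D^{-1/8}$.* Let $w=(1-p)^D$ and

$$g_j(\tau)=\mathbb E\big[e^{i\tau|X|}\zeta^{jz\cdot X};\,X\ne0\big]=w\Big[\prod_l\Big(1+\frac{p\,e^{i\tau}\zeta^{jz_l}}{1-p}\Big)-1\Big].$$

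For $j\ne0$ we have $|g_j|=o(1/D)$ uniformly. For $d>20\ln D$ this follows from (9). Otherwise the product is $1+O(dD^{-1/8})$, and $w\le\lambda/D$.

For $j=0$, write $g_0=\varphi-w$ with $\varphi=\mathbb Ee^{i\tau|X|}$. Then

$$|g_0|^2=(1-w)^2-(1-|\varphi|^2)+2w(1-\operatorname{Re}\varphi).$$

Put $m(\tau)=\min(1,d\tau^2)$. For $|\tau|\le\pi$, (9) gives $1-|\varphi|^2\ge c\,m(\tau)$. Also $1-\operatorname{Re}\varphi\le2d\,m(\tau)$, since $\mathbb E|X|^2\le2d^2$. As $dw\to0$, we obtain $|g_0|\le(1-w)(1-c\,m(\tau))$ for a smaller $c$.

Let $\mathcal A$ be the event that $z^TF\equiv y\mathbf 1^T\pmod q$ and no column is empty. Fourier inversion gives

$$\mathbb P_p(\mathcal A,\,|S|=M)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-iM\tau}\Big(\frac1q\sum_j\zeta^{-jy}g_j(\tau)\Big)^Dd\tau\le\frac{Cq^{-D}(1-w)^D}{\sqrt M}.$$

Since $Dw=\lambda+o(1)$, (3) yields

$$\mathbb P_M(\mathcal A)\le Cq^{-D}e^{-\lambda}.\tag{10}$$

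We still need a factor $e^{-\lambda}$ from the rows. It is $1+o(1)$ if $d>20\ln D$, so let $d\le20\ln D$. Discard the negligible event that some column has more than $\sqrt D$ ones.

Group the rows by the value $t$ of $z_l$. Group $t$ has $D_t\ge D/q-\gamma(z)D\ge D/(2q)$ rows. Condition on the number of ones of each column in each group. These numbers determine whether $\mathcal A$ holds. Given them, the positions of the ones are independent uniform subsets of the groups.

If group $t$ contains $m_t$ ones in total, each of its rows is empty with probability at least $\exp[-m_t/(D_t-\sqrt D)]$. The indicators of nonempty rows are negatively associated [19]. So no row is empty with probability at most

$$\exp\Big[-\sum_tD_t\,e^{-(1+O(q/\sqrt D))m_t/D_t}\Big]\le\exp\Big[-De^{-(1+O(q/\sqrt D))d}\Big]=e^{-\lambda+o(1)},$$

where the inequality is Jensen's.

Combining this with (10) and Lemma 6, each pair $(z,y)$ of this class has conditional probability at most $Cq^{-D}$. Exactly $q^D$ pairs satisfy the second congruence in (8). This proves the bound on the expectation. □

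## III. Entanglement dynamics of Grover's search algorithm

The Grover state $|\psi_j\rangle$ is $|\phi_{s_j}\rangle$ up to a sign, where $s_j=1-b_j/a_j$. The next lemma contains all that we need about these parameters.

*Lemma 9.* (i) The parameters $s_j$ of the Grover states are well defined and distinct. None equals 0 or 1, and $s_{-1}=2$.

(ii) They are rationals with odd denominators. For every power of two $q\ge2$, they lie in at most $2\sqrt q$ residue classes modulo $q$.

Proof: If $M=N/4$, the only parameter is $s_{-1}=2$. Otherwise $M/N=m/2^{g+2}$ with $m$ odd and $g\ge1$, so $2^g\cdot2\cos\theta=2^{g+1}-m$ is odd. For $k\ge0$, both $A_k=2^{gk}a_k$ and $B_k=2^{gk}b_k$ satisfy

$$X_{k+1}=(2^{g+1}-m)X_k-4^gX_{k-1}\qquad(k\ge1).$$

The initial values are $A_0=B_0=1$, $A_1=2^g-m$ and $B_1=A_1+2^{g+1}$. By induction, $A_k$ and $B_k$ are odd and are congruent modulo $2^{g+1}$. Hence $a_k\ne0$, and

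$$s_k\equiv0,\qquad s_{-k}\equiv2\pmod{2^{g+1}}\qquad(k\ge1).$$

If $q\le2^{g+1}$, there are at most two residues. Otherwise $2^g\le q/4$, and the total number of parameters is $2R<\pi/\theta\le\pi2^{g/2}<2\sqrt q$. This proves (ii).

For (i), note that $b_j/a_j=\tan[(2j+1)\theta/2]/\tan(\theta/2)$. Since $2R\theta<\pi$, these ratios are distinct for $|j|\le R$. The index $j=0$ gives $s_0=0$, and $j=-1$ gives $s_{-1}=2$. Finally $b_j\ne0$, because $0<|2j+1|\theta/2<\pi$. □

### A. Qualitative analysis

*Theorem 10.* (i) For every instance, $\delta(|\psi_j\rangle)=\nu+1$ for all Grover states with $j\ne-1$. If $M<D'$, this also holds for $j=-1$.

(ii) For every sequence $M(n)$, whp all Grover states are fully entangled.

Proof: Apply Lemmas 1, 2 and 9. If $M<D'$, every cut has more columns than marked items, and so has an empty column. By Lemma 3, $|\phi_2\rangle$ is then a product across exactly the same cuts as $|\phi_3\rangle$. □

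The exception in (i) does occur. For $n=4$ and $f=x_1x_2\oplus x_3x_4$, we have $\delta(|\psi_{-1}\rangle)=2$ and $\delta(|\psi_1\rangle)=1$.

### B. Quantitative analysis

*Theorem 11.* For every instance, $\chi$ has the same value on all Grover states except at most one, where it is smaller by 1. If $M<D'$, the Schmidt rank across every cut is the same for all Grover states.

Proof: Choose a cut whose non-exceptional rank $r$ in Lemma 3 is largest. Then $\chi\le r$ throughout. Since the $s_j$ are distinct, this cut has rank $r$ for all Grover states but at most one, where it has rank $r-1$. If $M<D'$, every cut has an empty column, and Lemma 3 allows no exception. □

The second threshold, and the width to which we locate it, are

$$M_2=D\ln\frac{D}{\omega\ln D},\qquad W=\frac{3D\ln n}{n}.\tag{11}$$

*Theorem 12.* For every sequence $1\le M(n)<N/2$, whp all Grover states have the same maximum Schmidt number $\chi$. Moreover, for fixed $0<\varepsilon<1$, the following hold whp.

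(i) $\chi=M+1$ if $M\le(1-\varepsilon)M_1$, and $\chi\le M$ if $M\ge(1+\varepsilon)M_1$.

(ii) $\chi=(1+o(1))\varrho(M/D)D$ if $M\to\infty$.

(iii) $\chi=D$ if $M\ge M_2+W$, and $\chi<D$ if $M\le M_2-W$.

Proof: Parts (i) and (ii) are Theorems 4 and 5. We prove the invariance together with (iii).

Let $X$ count the balanced cuts that satisfy $\mathcal E$. Let $Y$ count those among them across which some Grover state has Schmidt rank less than $D$. Assume (7) for the moment. Lemma 6, applied to one cut and to two cuts, gives

$$\mathbb EX=(1+o(1))Le^{-h\lambda},\qquad\operatorname{Var}X\le\mathbb EX+o\big((\mathbb EX)^2\big).\tag{12}$$

By Lemmas 8 and 9, $\mathbb EY/\mathbb EX\le2C/\sqrt q+o(1)$ for every fixed power of two $q\ge2$. Letting $q$ grow gives

$$\mathbb EY=o(\mathbb EX).\tag{13}$$

Passing to a subsequence, we are in one of the following three cases.

*Case 1: $Le^{-h\lambda}\to\infty$.* Then (7) holds. By (12) and (13), whp $X>\mathbb EX/2>Y$. So one cut has Schmidt rank $D$ for all Grover states, and $\chi=D$ throughout. This case includes $M\ge M_2+W$, because there $h\lambda\le2\ln D-2\ln n$ for large $n$.

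*Case 2: $Le^{-h\lambda}$ is bounded and (7) holds.* By (13), whp $Y=0$. Each balanced cut then has an empty line, or has rank $D$ for all Grover states.

*Case 3: $\lambda>6\ln D$.* Add random marked items until $5\ln D\le\lambda\le6\ln D$. Then (12) gives $\mathbb EX\to0$. So whp every balanced cut has an empty line for the enlarged set, and hence for $S$.

In Cases 2 and 3 we have $M\le D\ln D$. An unbalanced cut has at least $2D$ columns, each of size at most $D/2$. Under $\mathbb P_{p_+}$ with $M=\lfloor D\ln D\rfloor$, these columns are independent, and each is empty with probability at least $D^{-2/3}$. The probability that none is empty is negligible. By coupling, whp every unbalanced cut has an empty column. Lemma 3 now shows that all Schmidt ranks are constant along the run in these two cases. This proves the invariance.

Finally, let $M\le M_2-W$. Two empty rows, or two empty columns, give equal lines of $J-sF$. So Schmidt rank $D$ requires a balanced cut with at most one empty row and, for even $n$, at most one empty column. This event is increasing in $S$. We may therefore take $M=\lfloor M_2-W\rfloor$ and bound its probability under $\mathbb P_{p_+}$.

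Sum over the choices of the empty lines. By Harris's inequality and Lemma 6, each cut qualifies with probability at most $(1+o(1))(1+\lambda)^he^{-h\lambda}$. Here $\lambda=O(n)$ and $h\lambda\ge2\ln D+2\ln n$ for large $n$. Multiplying by $L$ gives $O(n^{-1/2})$, so $\chi<D$ whp. □

## IV. Conclusions

The invariant range of $\chi$ found in [4] can be replaced by an invariant value. This holds for every instance when $M<2^{\lceil n/2\rceil}$, which covers the regime of [4], and for almost every instance at every $M<N/2$. Table 1 lists the typical values. We have not determined the limiting probabilities inside the two transition windows.

The upper bound $\min(M+1,D)$ of [4] is typically attained below $M_1$ and above $M_2$, and it is typically strict between the two windows. For even $n$, the threshold $M_2$ lies $D\ln\ln D$ below the invertibility threshold $D\ln D$ of a single matrix [13]. Near $M_2$, the maximum is attained only by an exponentially small fraction of the balanced cuts.

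The tensor rank lies between $\chi$ and $M+1$ [8]. It therefore equals $M+1$ whp for $M\le(1-\varepsilon)M_1$, and it is $(1+o(1))M$ whp when $M\to\infty$ and $M=o(2^{n/2})$.

Table 1. Separable degree and maximum Schmidt number shared by all Grover states of a typical instance. The quantities $M_1$, $\varrho$, $M_2$ and $W$ are defined in (4), (5) and (11).

| Number of marked items | $\delta$ | $\chi$ |
|---|---|---|
| $1\le M\le(1-\varepsilon)M_1$ | 1 | $M+1$ |
| $(1+\varepsilon)M_1\le M=o(D)$ | 1 | $(1-o(1))M$, at most $M$ |
| $M/D\to d\in(0,\infty)$ | 1 | $(\varrho(d)+o(1))D$ |
| $M/D\to\infty$, $M\le M_2-W$ | 1 | $(1-o(1))D$, less than $D$ |
| $M_2+W\le M<N/2$ | 1 | $D$ |
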